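# Weak convergence rates for the approximation of the KPZ equation by the weakly asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertini and Giacomin proved that the weakly asymmetric simple exclusion process converges in law to the Cole–Hopf solution of the KPZ equation. Their proof is by compactness and gives no rate. We show that, at lattice spacing $\varepsilon$, smooth functions of finitely many space-time values of the exponentiated height converge with error $O(\varepsilon\log^2(1/\varepsilon))$. The result covers all initial data with exponentially bounded moments, in particular flat and stationary data, and the exponent $1$ cannot be improved. The proof transfers to a particle system the error splitting and the use of the mild Itô formula developed by Cox, Jentzen and Lindner for stochastic wave equations.

## 1 Introduction

The Kardar–Parisi–Zhang (KPZ) equation is the standard continuum model of a randomly growing interface in one dimension. Its Cole–Hopf solution is $\log\mathcal Z$, where $\mathcal Z$ is the mild solution of
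$$\partial_t\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\mathcal Z\,\dot W,\qquad (t,x)\in(0,\infty)\times\mathbb R, \tag{1}$$
and $\dot W$ is space-time white noise. The equation arises as a scaling limit of weakly asymmetric microscopic models. Such models are not driven by $\dot W$, so their distance from (1) is naturally measured by a weak error, that is, a difference of expectations.

Convergence itself is well understood. Bertini and Giacomin [3] proved it for the weakly asymmetric simple exclusion process (WASEP), using a transformation of Gärtner [13]. Their theorem has been extended to step initial data [1] and to other dynamics [9, 12]. It has also been revisited through energy solutions [15, 16] and regularity structures [17]. For the symmetric exclusion process, whose limit is Gaussian, Gess and Konarovskyi [14] obtained optimal rates by comparing generators. Weak rates are also available for numerical schemes and singular limits of stochastic PDEs; see, e.g., [4, 5, 6, 8, 10].

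We know of no rate of convergence in the Bertini–Giacomin theorem. One obstacle distinguishes it from the numerical problems. The noise in (1) has variance density $\mathcal Z^2$. For the exclusion process the corresponding density is either $0$ or about $2Z^2$, depending on the local shape of the interface, so it is never close to the right value. The following special case of our main result shows that the weak error is nevertheless essentially of order one.

**Theorem 1.1.** *For $\varepsilon\in(0,\frac14)$ let $\lambda>0$ satisfy $\cosh\lambda=1+\varepsilon/2$. Let $h_t\colon\mathbb Z\to\mathbb R$, $t\ge0$, be the Markov process with increments $h_t(j+1)-h_t(j)=\pm1$ in which each local minimum rises by $2$ at rate $e^{-\lambda}/2$ and each local maximum falls by $2$ at rate $e^{\lambda}/2$. Put*
$$Z^\varepsilon(t,x)=\exp\Big(\lambda h_{t/\varepsilon^2}(\lfloor x/\varepsilon\rfloor)+\frac t{2\varepsilon}\Big). \tag{2}$$
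*Let $\mathcal Z$ solve (1), and assume one of the following.*

- *(Flat data.) $Z^\varepsilon(0,x)=1+\chi(-1)^{\lfloor x/\varepsilon\rfloor}\tanh(\lambda/2)$ with a uniform random sign $\chi$, and $\mathcal Z(0,\cdot)=1$.*
- *(Stationary data.) $h_0$ is a two-sided simple random walk with $h_0(0)=0$, and $\mathcal Z(0,\cdot)=e^B$ for a two-sided Brownian motion $B$ independent of $W$.*

*Let $(T_i,x_i)\in(0,\infty)\times\mathbb R$, $i\le m$, and let $F\in C^4(\mathbb R^m)$ have derivatives of at most polynomial growth. Then there is $C<\infty$ such that for all small $\varepsilon$*
$$\big|\mathbb E F\big((Z^\varepsilon(T_i,x_i))_{i\le m}\big)-\mathbb E F\big((\mathcal Z(T_i,x_i))_{i\le m}\big)\big|\le C\,\varepsilon\log^2(1/\varepsilon).$$

Taking $F=f\circ\log$ with $f\in C^4_c(\mathbb R^m)$ gives the same rate for the heights. These live on a grid of mesh about $\sqrt\varepsilon$, so the exponent $1$ is twice that of the microscopic resolution. Theorem 1.1 is contained in Corollary 4.3. That corollary follows from our main result, Theorem 3.7, which allows general initial data and requires no regularity of them.

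The method comes from Cox, Jentzen and Lindner [10]. They split a weak error by inserting the state transported by the free flow, and they write the difference of two covariances as a difference paired with a sum. They then expand the pieces with the mild Itô formula of [11], so that the unbounded generator never appears. (For earlier parabolic uses of this formula, see [8].) Here the same device has three tasks:

1. It interpolates between the particle system and (1) without applying the difference of the two Laplacians to a rough function.
2. It replaces the lattice heat kernel by the Gaussian one.
3. Combined with a cancellation from [3], it replaces the variance density of the particle system by $Z^2$.

The main new point is in the third task. Under the mild Itô formula the test function stays fixed while time runs back. The estimate therefore closes on itself, and no regularity of a Kolmogorov equation is needed.

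The exponent $1$ is optimal: for flat data and $F(z)=z^2$, Proposition 4.4 computes a nonzero error term of order $\varepsilon$. We do not know whether the logarithm can be removed. Step initial data do not satisfy our moment assumption and are not treated.

Section 2 collects facts on heat kernels, on Gärtner's transformation and on (1). Section 3 proves the main result. Section 4 treats flat and stationary data and proves the lower bound.

### 1.1 Setting

**Setting 1.2.** Let $Z=Z^\varepsilon$ be given by (2), and write $Z_t=Z(t,\cdot)$. Assume that for every $n\in\mathbb N$ there is $a_n$ with
$$\sup_{\varepsilon,x}e^{-a_n|x|}\|Z^\varepsilon(0,x)\|_{L^n(\mathbb P)}<\infty. \tag{3}$$
Let $W$ be independent of the particle system. Fix points $(T_i,x_i)\in(0,\infty)\times\mathbb R$, $i\le m$, and put $T=\max_iT_i$. Let $\kappa\ge0$, and let $F\in C^4(\mathbb R^m)$ satisfy $|F^{(j)}(z)|\le(1+|z|)^\kappa$ for $1\le j\le4$.

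Throughout, $\varepsilon$ is small and
$$\ell=\log(1/\varepsilon),\qquad r_\varepsilon=\sqrt r+\varepsilon,\qquad [x]=\varepsilon\lfloor x/\varepsilon\rfloor .$$
We use the following conventions.

- Constants in $\lesssim$ and $O(\cdot)$ may depend on $\kappa$, on the points $(T_i,x_i)$ and on the bounds in (3). They do not depend on $\varepsilon$, on $F$ or on the running variables.
- Functions on $\varepsilon\mathbb Z$ are regarded as step functions, so that $\int f\,dx=\varepsilon\sum_yf(y)$. We write $\partial^\pm f=\pm\varepsilon^{-1}(f(\cdot\pm\varepsilon)-f)$ and $\bar f=\frac12(f(\cdot+\varepsilon)+f(\cdot-\varepsilon))$.
- $\|\cdot\|$ is the $L^n(\mathbb P)$ norm. Bounds on it hold for every finite $n$, and we use Hölder's inequality without comment.
- $w(x)=e^{a|x|}$, where $a$ may increase from line to line. For a function or random field $f$, $|f|_j$ is the $L^j(\mathbb R)$ norm of $x\mapsto w(x)\|f(x)\|$. Bounds on $|f|_j$ hold for every $a$.
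- $\rho_r(x)=r_\varepsilon^{-1}e^{-b|x|/r_\varepsilon}$. Bounds by $\rho_r$ hold for every $b$. For $b$ large and $r\le T$ we have $|\rho_r|_j\lesssim r_\varepsilon^{1/j-1}$.

## 2 Preliminaries

### 2.1 Heat kernels

Let $p_r$ be the Gaussian density of variance $r$. Let $P_r$ be the semigroup generated by $f\mapsto\varepsilon^{-2}(\bar f-f)$. Its kernel is $q_r(x,x')=q_r([x]-[x'])$, where
$$q_r(y)=\frac1{2\pi}\int_{-\pi/\varepsilon}^{\pi/\varepsilon}e^{\mathrm i\omega y-r(1-\cos\varepsilon\omega)/\varepsilon^2}d\omega,\qquad y\in\varepsilon\mathbb Z .$$
Put $k_r(x,x')=q_r(x,x')-p_r(x-x')$ and $g_r(x,x')=q_r(x,x')+p_r(x-x')$. Norms of $k_r$ and $g_r$ refer to majorants that depend only on $x-x'$. The next lemma is standard.

**Lemma 2.1.**

*(i) For $r\ge0$ we have $q_r\lesssim\rho_r$ and $|\partial^\pm q_r|\lesssim r_\varepsilon^{-1}\rho_r$.*

*(ii) For $r\in(0,T]$ we have $|k_r|_1\lesssim\varepsilon r_\varepsilon^{-1}$, $|k_r|_2\lesssim\varepsilon r_\varepsilon^{-1}r^{-1/4}$ and $|g_r|_2\lesssim r^{-1/4}$.*

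*Proof.* The integrand is periodic, so we may replace $\omega$ by $\omega'=\omega+\mathrm ib\operatorname{sgn}(y)/r_\varepsilon$. Its modulus is then at most $Ce^{-b|y|/r_\varepsilon-cr\omega^2}$. A difference quotient adds a factor $O(|\omega'|)$. This proves (i).

Let $r\ge\varepsilon^2$, and shift the Fourier integral of $p_r$ in the same way. For $|\omega|\le\pi/\varepsilon$ the two exponents differ by $O(r\varepsilon^2|\omega'|^4)$. The remaining frequencies contribute $O(e^{-cr/\varepsilon^2}\rho_r)$. Hence $|q_r-p_r|\lesssim\varepsilon^2r^{-1}\rho_r$ on the lattice. Moving the argument of $p_r$ by at most $\varepsilon$ gives $|k_r(x,x')|\lesssim\varepsilon r_\varepsilon^{-1}\rho_r(x-x')$.

For $r<\varepsilon^2$, and for $g_r$, estimate $q_r$ and $p_r$ separately. ∎

The following cancellation is due to Bertini and Giacomin [3].

**Lemma 2.2.** *Let $K_r=\varepsilon\,\partial^+q_r\,\partial^-q_r$. Then*

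*(i) $|K_r|\lesssim\varepsilon r_\varepsilon^{-3}\rho_r$ and $\int_0^\infty\!\int K_r\,dy\,dr=0$;*

*(ii) there is $\gamma\in(0,1)$ such that, for every $a$ and all small $\varepsilon$,*
$$(1+\tfrac\varepsilon2)\int_0^T\!\!\int|K_r(y)|e^{a|y|}dy\,dr\le\gamma .$$

*Proof.* The bound in (i) follows from Lemma 2.1. By Plancherel's identity,
$$\int_0^\infty\!\!\int K_r=\frac\varepsilon{2\pi}\int_{-\pi/\varepsilon}^{\pi/\varepsilon}\cos(\varepsilon\omega)\,d\omega=0,\qquad \varepsilon\int_0^\infty\!\!\int(\partial^\pm q_r)^2=1 .$$
We have $|\partial^+q_r(\varepsilon)|\ne|\partial^-q_r(\varepsilon)|$ for small $r$. Hence $\int_0^\infty\!\int|K_r|<1$, and by scaling this number does not depend on $\varepsilon$. By (i), restricting to $r\le T$ and inserting the weight increases it by at most $O(\varepsilon\ell)$. ∎

### 2.2 The microscopic Cole–Hopf transformation

The next lemma goes back to [3, 13].

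**Lemma 2.3.** *For $y\in\varepsilon\mathbb Z$ we have $dZ(t,y)=\varepsilon^{-2}(\bar Z-Z)(t,y)\,dt+dM_t(y)$. The $M(y)$ are compensated jump martingales without common jumps. The jumps of $M(y)$ have rate at most $\varepsilon^{-2}$ and size $O(\sqrt\varepsilon\,Z(t-,y))$. Moreover,*
$$d\langle M(y)\rangle_t=\varepsilon^{-1}Q(t,y)\,dt,\qquad Q=Z\bar Z-(1+\tfrac\varepsilon2)\,\varepsilon\,\partial^+Z\,\partial^-Z, \tag{4}$$
*and $Q+\varepsilon|\partial^+Z\,\partial^-Z|\lesssim Z^2$.*

*Proof.* At a local minimum (upper sign) or maximum (lower sign), both neighbouring values equal $e^{\pm\lambda}Z$. There $Z$ jumps by $(e^{\pm2\lambda}-1)Z$ at rate $e^{\mp\lambda}/(2\varepsilon^2)$. The drift is therefore $\varepsilon^{-2}(\pm\sinh\lambda+\cosh\lambda-1)Z=\varepsilon^{-2}(\bar Z-Z)$. The bracket has density
$$2\varepsilon^{-2}e^{\pm\lambda}\sinh^2(\lambda)Z^2=\varepsilon^{-1}(2+\tfrac\varepsilon2)e^{\pm\lambda}Z^2.$$
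Since $\varepsilon\,\partial^+Z\,\partial^-Z=-e^{\pm\lambda}Z^2$, this agrees with (4).

At any other site there is no jump, $\bar Z=(1+\frac\varepsilon2)Z$ and $\varepsilon\,\partial^+Z\,\partial^-Z=Z^2$. The drift is again correct, and $Q=0$. ∎

### 2.3 The backward stochastic heat equation

For $t<T_i$ let $V^i$ solve
$$V^i_t(x)=p_{T_i-t}(x-x_i)+\int_t^{T_i}\!\!\int p_{r-t}(x-x')V^i_r(x')\,W(dr,dx'). \tag{5}$$
Here and below, integrals against $W$ are Itô integrals in reversed time. Put $V^i_t=0$ for $t\ge T_i$, and $V=(V^i)_{i\le m}$. We use two standard consequences of the Wiener chaos expansion; see, e.g., [1, 2, 7].

**Proposition 2.4.**

*(i) For $t<T_i$ we have $\|V^i_t(x)\|\lesssim p_{T_i-t}(x-x_i)$.*

*(ii) If $\mathcal Z$ solves (1) with an initial value that is independent of $W$ and satisfies $\|\mathcal Z(0,x)\|\lesssim w(x)$, then $\mathcal Z(T_i,x_i)=\int\mathcal Z(0,x)V^i_0(x)\,dx$ almost surely.*

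In particular,
$$|V_r|_2^2\lesssim\theta(r):=\sum_{i\colon T_i>r}(T_i-r)^{-1/2}.$$

## 3 Weak convergence rates for general initial data

### 3.1 Setting

We interpolate between the two models as follows. The particle system runs until time $s$, the free lattice flow continues from there, and the white noise acts from time $t$ on.

**Setting 3.1.** Assume Setting 1.2. For $0\le s\le t\le T$ and $s<T_i$ put
$$U^i_{s,t}(x)=q_{T_i-s}(x,x_i)+\int_t^T\!\!\int q_{r-s}(x,x')V^i_r(x')\,W(dr,dx'),$$
$$O^i_{s,t}=\int U^i_{s,t}Z_s\,dx=(P_{T_i-s}Z_s)(x_i)+\int_t^T\!\!\int(P_{r-s}Z_s)\,V^i_r\,dW. \tag{6}$$
For $s\ge T_i$ put $U^i_{s,t}=0$ and $O^i_{s,t}=Z(T_i,x_i)$. Let $U$ and $O$ be the corresponding vectors, and let $Y_t=U_{t,t}$.

For $t\in(0,T)\setminus\{T_1,\dots,T_m\}$ let $t_-<t<t_+$ be the neighbours of $t$ in $\{0,T_1,\dots,T_m\}$. Put
$$\sigma=t-t_-,\qquad\tau=t_+-t,\qquad L=\ell+\sigma^{-1/2}+\tau^{-1/2}.$$

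The process $O$ is a martingale in each of its two parameters:

- For fixed $t$, condition on $W$. Since $U_{s,t}$ solves the backward lattice heat equation in $s$, Lemma 2.3 gives $d_sO_{s,t}=\int U_{s,t}(y)\,dM_s(y)\,dy$.
- For fixed $s$, condition on the particle system. By (6), $t\mapsto O_{s,t}$ is a continuous martingale in reversed time.

### 3.2 A priori bounds

**Lemma 3.2.** *For $0\le s\le t\le T$ we have*

*(i) $\|Z(t,x)\|\lesssim w(x)$;*

*(ii) $\|U^i_{s,t}(x)\|\lesssim\rho_{T_i-s}(x-x_i)$ if $s<T_i$;*

*(iii) $\|O_{s,t}\|\lesssim1$.*

*Proof.* (i) Let $n\ge4$ and $f(t)=\sup_{s\le t,\,x}e^{-2a_n|x|}\|Z(s,x)\|_{L^n}^2$. This is finite, because the number of jumps at a site is dominated by a Poisson variable independent of $h_0$. By Lemma 2.3,
$$Z_t=P_tZ_0+\int_0^tP_{t-s}\,dM_s.$$
By the Burkholder–Rosenthal inequality, the $n$-th moment of the last term at $x$ is at most a constant times
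$$\Big(\int_0^t\!\!\int q_{t-s}(x,y)^2\|Z(s,y)\|_{L^n}^2\,dy\,ds\Big)^{n/2}+\varepsilon^{3n/2-3}\int_0^t\!\!\int q_{t-s}(x,y)^n\|Z(s,y)\|_{L^n}^n\,dy\,ds .$$
Since $\int_0^T|q_r|_n^n\,dr\lesssim\varepsilon^{3-n}$, we obtain
$$f(t)\lesssim1+\int_0^t(t-s)^{-1/2}f(s)\,ds+\varepsilon f(t).$$
Absorb the last term and apply Gronwall's lemma.

(ii) Let $d=T_i-s$. The deterministic term is covered by Lemma 2.1. The squared norm of the stochastic term is at most a constant times
$$\int_s^{T_i}\!\!\int q_{r-s}(x,x')^2\,p_{T_i-r}(x'-x_i)^2\,dx'\,dr .$$
Multiply by $e^{2b|x-x_i|/d_\varepsilon}$ and distribute this weight over the two kernels by the triangle inequality. Estimate one kernel in $L^\infty$ and the other in $L^2$. The inner integral is then at most a constant times
$$\min\big\{(r-s)_\varepsilon^{-2}(T_i-r)^{-1/2},\ (r-s)^{-1/2}(T_i-r)^{-1}\big\}.$$
The integral of this over $r$ is $O(d_\varepsilon^{-1})$, which proves (ii).

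(iii) This follows from (i), (ii) and (6). ∎

### 3.3 A mild Itô formula for the exclusion process

In this subsection and the next, fix $t$ as in Setting 3.1 and $x\in\varepsilon\mathbb Z$. For $s\in[t_-,t]$ put
$$\Psi_s=F''(O_{s,t})\big(Y_t(x),Y_t(x)\big),\qquad \eta=\|Y_t(x)\|^2,\qquad \mathcal C(s,y)=\mathbb E[\Psi_sQ(s,y)].$$
Lemma 3.2 gives
$$|\mathcal C(s,y)|\lesssim\eta\,w(y),\qquad |U_{s,t}|_\infty+|U_{s,t}|_2^2\lesssim\tau^{-1/2},\qquad|U_{s,t}|_\infty\lesssim\varepsilon^{-1}. \tag{7}$$
For a lattice function $\alpha$ write $\alpha(f)=\int\alpha f$ and $\alpha_r=P_r\alpha$.

**Lemma 3.3.** *Let $\alpha,\beta$ be finitely supported lattice functions and let $t_-\le v\le u\le t$. Then*
$$\begin{aligned}\mathbb E[\Psi_u\,\alpha(Z_u)\beta(Z_u)]={}&\mathbb E[\Psi_v\,\alpha_{u-v}(Z_v)\beta_{u-v}(Z_v)]+\int_0^{u-v}\!\!\int\alpha_r(y)\beta_r(y)\,\mathcal C(u-r,y)\,dy\,dr\\&+O\Big(\eta\,\tau^{-1/2}\int_0^{u-v}|\alpha_r|_1|\beta_r|_1\,dr\Big).\end{aligned}$$

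*Proof.* Conditionally on $W$, the processes $A_s=\alpha_{u-s}(Z_s)$, $B_s=\beta_{u-s}(Z_s)$ and $O_{s,t}$ are martingales in $s\in[v,u]$. A jump at site $y$ changes them by $\alpha_{u-s}(y)\zeta$, $\beta_{u-s}(y)\zeta$ and $U_{s,t}(y)\zeta$, where $\zeta=\varepsilon\Delta M(y)$. We have $|\zeta|\lesssim\varepsilon^{3/2}Z(s-,y)$, and the jump rate times $\zeta^2$ equals $\varepsilon Q(s-,y)$.

Let $A,B,\Psi$ denote values before the jump, and let $\Psi'$ be the derivative of $\Psi$ with respect to $O$. The jump of $\Psi AB$ minus its linear part equals
$$\Psi\,\Delta A\,\Delta B+\Delta\Psi\,\big((A+\Delta A)\Delta B+B\,\Delta A\big)+AB\,(\Delta\Psi-\Psi'\Delta O). \tag{8}$$
By Itô's formula and the moment bounds, the increment of $\mathbb E[\Psi AB]$ is the expected compensator of the sum of these terms. The first term in (8) gives the double integral in the statement.

A jump changes $Z$ by a bounded factor. Hence $\|A\|+\|A+\Delta A\|\lesssim|\alpha_{u-s}|_1$, and likewise $\|B\|\lesssim|\beta_{u-s}|_1$. By (7), $\|\Delta O\|\lesssim1$ uniformly in $y$. Taylor's formula thus gives
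$$|\Delta\Psi|\le G|\Delta O|,\qquad|\Delta\Psi-\Psi'\Delta O|\le G|\Delta O|^2,\qquad\text{with }\|G\|\lesssim\eta.$$
The last two terms in (8) therefore contribute, per unit time, at most a constant times
$$\eta\,|\alpha_{u-s}|_1|\beta_{u-s}|_1\big(|U_{s,t}|_\infty+|U_{s,t}|_2^2\big).$$
Now use (7). ∎

### 3.4 Upper bounds for the error in the variance density

The solution of (1) is no more than $\frac12$-Hölder continuous in space. The next lemma shows that, after averaging against $\Psi$, the two-point function of $Z$ is Lipschitz up to a logarithm. Put
$$\mathcal A(u,y,y')=\mathbb E[\Psi_uZ(u,y)Z(u,y')].$$

**Lemma 3.4.** *For $t-\sigma/2\le s\le u\le t$ and $y,y',z,z'\in\varepsilon\mathbb Z$,*
$$|\mathcal A(u,y,y')-\mathcal A(s,z,z')|\lesssim\eta L\,w(y)w(y')w(z)w(z')\big(|y-z|+|y'-z'|+(u-s)_\varepsilon\big).$$

*Proof.* Let $\delta_y$ be the lattice function of mass one at $y$. Apply Lemma 3.3 with $v=t_-$, $\alpha=\delta_y$ and $\beta=\delta_{y'+\varepsilon}-\delta_{y'}$. By Lemma 2.1,
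$$|\alpha_r|_1\lesssim w(y),\qquad|\beta_r|_1\lesssim\varepsilon r_\varepsilon^{-1}w(y'),\qquad|\alpha_r\beta_r|_1\lesssim\varepsilon r_\varepsilon^{-2}w(y').$$
Up to the factor $\eta\,w(y)w(y')$, the three terms in Lemma 3.3 are of order $\varepsilon\sigma^{-1/2}$, $\varepsilon\ell$ and $\varepsilon\tau^{-1/2}$. Summing over lattice steps and using the symmetry of $\mathcal A$ proves the claim for $s=u$.

Next apply Lemma 3.3 with $v=s$, $\alpha=\delta_y$ and $\beta=\delta_{y'}$. The first term is the average of $\mathcal A(s,\cdot,\cdot)$ against $q_{u-s}(y,\cdot)\otimes q_{u-s}(y',\cdot)$. By the spatial bound, it differs from $\mathcal A(s,y,y')$ by $O(\eta L\,w(y)w(y')(u-s)_\varepsilon)$. Up to the factor $\eta\,w(y)w(y')$, the other two terms are of order $\sqrt{u-s}$ and $\tau^{-1/2}(u-s)$. ∎

**Proposition 3.5.** *We have*
$$\big|\mathbb E\big[\Psi_t\,(Q(t,x)-Z(t,x)^2)\big]\big|\lesssim\eta\,w(x)\,\varepsilon\,(\ell L+\sigma^{-1}).$$

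*Proof.* Put
$$\mathcal B(u,y)=\mathbb E[\Psi_u(Z\bar Z)(u,y)],\qquad\mathcal R(u,y)=\varepsilon\,\mathbb E[\Psi_u(\partial^+Z\,\partial^-Z)(u,y)].$$
By (4), $\mathcal C=\mathcal B-(1+\frac\varepsilon2)\mathcal R$. By Lemma 3.4, $|\mathcal B(t,x)-\mathcal A(t,x,x)|\lesssim\eta\,w(x)\varepsilon L$. It remains to bound $\mathcal R(t,x)$.

Take $\gamma$ from Lemma 2.2, and set $J=\lceil\ell/|\log\gamma|\rceil$ and $\delta=\sigma/(4J)$. Let $u\in[t-\sigma/4,t]$. Apply Lemma 3.3 with $v=t_-$, $\alpha(f)=\partial^+f(y)$ and $\beta(f)=\partial^-f(y)$. Since $|\alpha_r|_1+|\beta_r|_1\lesssim r_\varepsilon^{-1}w(y)$, we get
$$\mathcal R(u,y)=\int_0^{u-t_-}\!\!\int K_r(y-y')\,\mathcal C(u-r,y')\,dy'dr+O\big(\eta\,w(y)\,\varepsilon(\sigma^{-1}+\ell\tau^{-1/2})\big). \tag{9}$$

By Lemma 2.2(i) and (7), the range $r>\delta$ contributes $O(\eta\,w(y)\varepsilon\delta^{-1/2})$. For $r\le\delta$ write
$$\mathcal C(u-r,y')=\mathcal B(u,y)+\big(\mathcal B(u-r,y')-\mathcal B(u,y)\big)-(1+\tfrac\varepsilon2)\mathcal R(u-r,y').$$
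The kernel $K$ has total integral zero, so the first summand also contributes $O(\eta\,w(y)\varepsilon\delta^{-1/2})$. By Lemma 3.4, the second contributes at most a constant times
$$\eta L\,w(y)\int_0^\delta\varepsilon r_\varepsilon^{-2}dr\lesssim\eta\,w(y)\,\varepsilon\ell L .$$
Since $\delta^{-1/2}\lesssim\ell L$, we arrive at
$$|\mathcal R(u,y)|\le(1+\tfrac\varepsilon2)\int_0^\delta\!\!\int|K_r(y-y')|\,|\mathcal R(u-r,y')|\,dy'dr+C\eta\,e^{a|y|}\varepsilon(\ell L+\sigma^{-1}). \tag{10}$$

Fix $a$ so large that (10) holds and that $|\mathcal R(u,y)|\lesssim\eta e^{a|y|}$ for all $u\in[t_-,t]$. This is possible by Lemmas 2.3 and 3.2. Let
$$\mu(v)=\sup_{u\in[v,t],\;y}e^{-a|y|}|\mathcal R(u,y)|.$$
By (10) and Lemma 2.2(ii),
$$\mu(v)\le\gamma\,\mu(v-\delta)+C\eta\,\varepsilon(\ell L+\sigma^{-1}),\qquad v\in[t-\sigma/4,t].$$
Iterate $J$ times, starting at $v=t$. Since $\gamma^J\le\varepsilon$ and $\mu\lesssim\eta$, the claim follows. ∎

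### 3.5 Upper bounds for the error in the heat kernel

**Proposition 3.6.** *For $t$ as in Setting 3.1,*
$$\int\Big|\mathbb E\Big[Z(t,x)^2F''(O_{t,t})\big(Y_t(x)-V_t(x),\,Y_t(x)+V_t(x)\big)\Big]\Big|\,dx\lesssim\varepsilon(\tau^{-1}+\ell\tau^{-1/2}).$$

*Proof.* For $r\in[t,T]$ and $T_i>t$ define
$$D^i_r(x)=k_{T_i-t}(x,x_i)+\int_r^T\!\!\int k_{r'-t}(x,x')V^i_{r'}(x')\,W(dr',dx').$$
Define $S^i_r$ in the same way with $g$ in place of $k$, and set the remaining components to zero. Then $D_t=Y_t-V_t$ and $S_t=Y_t+V_t$.

We shall use the elementary bounds
$$\int_t^T\frac{\theta(r)\,dr}{(r-t)^{1/2}}\lesssim1,\qquad\int_t^T\frac{\theta(r)\,dr}{(r-t)^{3/4}}\lesssim\tau^{-1/4},\qquad\int_t^T\frac{\theta(r)\,dr}{(r-t)_\varepsilon(r-t)^{1/2}}\lesssim\ell\tau^{-1/2}. \tag{11}$$
The Burkholder–Davis–Gundy inequality, Young's inequality and Lemma 2.1 give
$$|D_r|_2^2\lesssim\varepsilon^2\tau^{-3/2}+\varepsilon^2\int_r^T(r'-t)^{-3/2}\theta(r')\,dr',$$
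and a similar bound for $S_r$. Hence
$$|D_r|_2\lesssim\varepsilon\tau^{-3/4}+\varepsilon(r-t)^{-1/2},\qquad|D_T|_2\lesssim\varepsilon\tau^{-3/4},\qquad|S_r|_2\lesssim\tau^{-1/4}. \tag{12}$$

Conditionally on the particle system, $D_r(x)$, $S_r(x)$ and $O_{t,r}$ are martingales in reversed time $r$. Their integrands are $k_{r-t}(x,\cdot)V_r$, $g_{r-t}(x,\cdot)V_r$ and $(P_{r-t}Z_t)V_r$. Apply Itô's formula to $F''(O_{t,r})(D_r(x),S_r(x))$, from $r=T$ down to $r=t$. Apart from a martingale and the value at $r=T$, this produces four terms, with brackets $\langle D,S\rangle$, $\langle D,O\rangle$, $\langle S,O\rangle$ and $\langle O,O\rangle$.

Multiply by $Z(t,x)^2$, take expectations and integrate over $x$. By Lemma 3.2 and the inequalities of Cauchy–Schwarz and Young, the quantity to be estimated is at most a constant times
$$|D_T|_2|S_T|_2+\int_t^T\big(|k_{r-t}|_2+|D_r|_2\big)\big(|g_{r-t}|_2+|S_r|_2\big)\theta(r)\,dr .$$
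By Lemma 2.1 and (11), the product $|k_{r-t}|_2|g_{r-t}|_2$ contributes $O(\varepsilon\ell\tau^{-1/2})$. By (11) and (12), every other term is $O(\varepsilon\tau^{-1})$. ∎

### 3.6 Upper bounds for the weak approximation errors

**Theorem 3.7.** *Assume Setting 1.2, and let $\mathcal Z^\varepsilon$ solve (1) with initial value $Z^\varepsilon(0,\cdot)$. Then*
$$\big|\mathbb EF\big((Z^\varepsilon(T_i,x_i))_{i\le m}\big)-\mathbb EF\big((\mathcal Z^\varepsilon(T_i,x_i))_{i\le m}\big)\big|\lesssim\varepsilon\log^2(1/\varepsilon).$$

*Proof.* The function $\Phi(t)=\mathbb EF(O_{t,t})$ is continuous on $[0,T]$, and $O_{T,T}=(Z(T_i,x_i))_{i\le m}$.

*The derivative of $\Phi$.* Inserting the freely evolved state splits an increment as
$$\Phi(t')-\Phi(t)=\mathbb E\big[F(O_{t',t'})-F(O_{t,t'})\big]+\mathbb E\big[F(O_{t,t'})-F(O_{t,t})\big],\qquad t<t'.$$
Apply Itô's formula to the jump martingale $O_{\cdot,t'}$ in the first term, and to the reversed martingale $O_{t,\cdot}$ in the second. For fixed $\varepsilon$, the resulting integrands are continuous in their time arguments away from $T_1,\dots,T_m$. This holds because $Z$, $U$, $V$ and the jump rates are continuous in every $L^n(\mathbb P)$ and are dominated as in Proposition 2.4 and Lemma 3.2.

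Thus $\Phi$ is $C^1$ away from these times. Expanding the jump term to third order gives
$$\Phi'(t)=\frac12\int\mathbb E\big[Q\,F''(O_{t,t})(Y_t,Y_t)-Z^2F''(O_{t,t})(V_t,V_t)\big]dx+O\big(\varepsilon^{3/2}|Y_t|_3^3\big). \tag{13}$$
By Lemma 3.2, $|Y_t|_2^2\lesssim\tau^{-1/2}$ and $|Y_t|_3^3\lesssim\tau_\varepsilon^{-2}$. In particular $|\Phi'(t)|\lesssim\tau^{-1/2}$. The times at which $\sigma\le\varepsilon^2$ or $\tau\le\varepsilon^2$ therefore contribute $O(\varepsilon)$ to $\int|\Phi'|$.

*The remaining times.* Write the integrand in (13) as
$$(Q-Z^2)\,F''(O_{t,t})(Y_t,Y_t)+Z^2F''(O_{t,t})(Y_t-V_t,\,Y_t+V_t).$$
Apply Proposition 3.5 to the first summand and integrate over $x$, using $\int\eta\,w\,dx\lesssim\tau^{-1/2}$. Apply Proposition 3.6 to the second summand. This yields
$$|\Phi'(t)|\lesssim\varepsilon\,\tau^{-1/2}\big(\ell^2+\ell\sigma^{-1/2}+\ell\tau^{-1/2}+\sigma^{-1}\big).$$
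Integrating over $\{\sigma,\tau>\varepsilon^2\}$, we obtain $|\Phi(T)-\Phi(0)|\lesssim\varepsilon\ell^2$.

*The initial time.* By (5), (6) and Proposition 2.4(ii),
$$O^i_{0,0}-\mathcal Z^\varepsilon(T_i,x_i)=\int Z_0(x)k_{T_i}(x,x_i)\,dx+\int_0^T\!\!\int\Big(\int Z_0(x)k_r(x,x')\,dx\Big)V^i_r(x')\,W(dr,dx').$$
By Lemma 2.1(ii), the squared norm of this difference is at most a constant times
$$\varepsilon^2+\varepsilon^2\int_0^Tr_\varepsilon^{-2}\theta(r)\,dr\lesssim\varepsilon^2\ell.$$
So $\Phi(0)$ differs from $\mathbb EF((\mathcal Z^\varepsilon(T_i,x_i))_i)$ by $O(\varepsilon\sqrt\ell)$, and the theorem follows. ∎

## 4 Weak convergence rates for flat and stationary initial data

### 4.1 Setting

**Setting 4.1.** Let $Z^\varepsilon$ and $\mathcal Z$ have flat or stationary initial data as in Theorem 1.1. Let $F$ and the points be as in Setting 1.2, and let $\mathcal Z^\varepsilon$ be as in Theorem 3.7.

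Note that $\lambda^2\le\varepsilon$ and $\lambda^2=\varepsilon+O(\varepsilon^2)$. Condition (3) is clear for flat data. For stationary data it follows from $\cosh(n\lambda)\le e^{n^2\varepsilon/2}$.

### 4.2 A preparatory lemma

**Lemma 4.2.** *In Setting 4.1,*
$$\big|\mathbb EF\big((\mathcal Z^\varepsilon(T_i,x_i))_i\big)-\mathbb EF\big((\mathcal Z(T_i,x_i))_i\big)\big|\lesssim\varepsilon.$$

*Proof.* We use Proposition 2.4 throughout.

*Flat data.* Pairing adjacent cells gives
$$\Big\|\int(Z_0-1)V_0\,dx\Big\|\lesssim\sqrt\varepsilon\,|V_0(\cdot+\varepsilon)-V_0|_2 .$$
By (5),
$$|V_0(\cdot+\varepsilon)-V_0|_2^2\lesssim\varepsilon^2+\int_0^T\min\{r^{-1/2},\varepsilon^2r^{-3/2}\}\,\theta(r)\,dr\lesssim\varepsilon .$$
This proves the claim for flat data.

*Stationary data.* We use Lindeberg's method and replace the increments $\pm\lambda$ of $\lambda h_0$, one at a time, by centred Gaussian variables of variance $\varepsilon$. All the intermediate walks satisfy (3) uniformly.

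As a function of the $j$-th increment $u$, the vector $\int Z_0V_0\,dx$ has the form $I+e^{\pm u}I_j$. Here $I_j$ comes from the half-line beyond the $j$-th bond, seen from the origin. The pair $(I,I_j)$ is independent of $u$, with $\|I\|\lesssim1$ and $\|I_j\|\lesssim e^{-\varepsilon|j|}$.

Both laws of $u$ are symmetric, their variances differ by $O(\varepsilon^2)$, and both satisfy $\mathbb E[u^4e^{c|u|}]\lesssim\varepsilon^2$ for every $c$. By Taylor's formula, the $j$-th replacement costs $O(\varepsilon^2e^{-\varepsilon|j|})$. The total cost is $O(\varepsilon)$.

It remains to bound $\int(e^{B(x)}-e^{B([x])})V_0(x)\,dx$. The contribution of the $j$-th cell has norm $O(\varepsilon^{3/2}e^{-\varepsilon|j|})$. Its conditional mean, given $W$ and the path of $B$ between the origin and that cell, has norm $O(\varepsilon^2e^{-\varepsilon|j|})$. Burkholder's inequality on each half-line shows that the sum has norm $O(\varepsilon)$. ∎

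### 4.3 The rate of convergence

**Corollary 4.3.** *In Setting 4.1,*

*(i) $\big|\mathbb EF((Z^\varepsilon(T_i,x_i))_i)-\mathbb EF((\mathcal Z(T_i,x_i))_i)\big|\lesssim\varepsilon\ell^2$;*

*(ii) the Wasserstein-1 distance between the laws of these two vectors is $O((\varepsilon\ell^2)^{1/4})$.*

*Proof.* Item (i) combines Theorem 3.7 and Lemma 4.2.

For (ii), mollify a 1-Lipschitz function at scale $d\le1$. This changes it by $O(d)$ and makes its first four derivatives $O(d^{-3})$. The constant in (i) does not depend on $F$, so the distance is $O(d+\varepsilon\ell^2d^{-3})$. Take $d=(\varepsilon\ell^2)^{1/4}$. ∎

### 4.4 A lower bound

**Proposition 4.4.** *For flat data and $T>0$ let $\mathfrak m(T)=\mathbb E\,\mathcal Z(T,0)^2$. Then*
$$\mathbb E\,Z^\varepsilon(T,0)^2=\mathfrak m(T)+\frac\varepsilon4\Big[\Big(1-\frac T2\Big)\mathfrak m(T)-\sqrt{T/\pi}\Big]+O(\varepsilon^2).$$
*The bracket is negative for $T\ge2$. Hence the exponent $1$ in Theorem 1.1 cannot be improved.*

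*Proof.* By Itô's isometry,
$$\mathfrak m(T)=1+\int_0^T(4\pi(T-r))^{-1/2}\,\mathfrak m(r)\,dr.$$
So $\mathfrak m$ has Laplace transform $\phi_{1/2}$, where $\phi_c(s)=1/(\sqrt s(\sqrt s-c))$ is the transform of $e^{c^2T}\operatorname{erfc}(-c\sqrt T)$.

The law of $Z$ is invariant under lattice shifts. Put $A(t,j)=\mathbb E[Z(t,0)Z(t,j\varepsilon)]$. By Lemma 2.3,
$$\partial_tA(t,j)=\varepsilon^{-2}\big(A(t,j+1)-2A(t,j)+A(t,j-1)\big),\qquad j\ge1 .$$
Neighbouring values of $Z$ have ratio $e^{\pm\lambda}$, so
$$Z(t,0)^2+Z(t,\varepsilon)^2=(2+\varepsilon)Z(t,0)Z(t,\varepsilon).$$
This gives the boundary condition $A(t,0)=(1+\frac\varepsilon2)A(t,1)$. The initial value is $A(0,j)=1+(-1)^j\varepsilon/(4+\varepsilon)$.

The function $A$ is bounded in $j$ and grows at most exponentially in $t$. Let $z=z(s)$ solve $z+z^{-1}=2+\varepsilon^2s$ with $|z|<1$. Solving the Laplace transformed recursion gives
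$$\hat A(s,0)=\frac1s+\frac{\varepsilon}{(4+\varepsilon)(s+4\varepsilon^{-2})}+\frac{\varepsilon/2}{1-(1+\frac\varepsilon2)z}\Big(\frac1s-\frac1{s+4\varepsilon^{-2}}\Big).$$
This function is holomorphic off $(-\infty,0]\cup\{s_*\}$, where $s_*=1/(4+2\varepsilon)$, and it is $O(1/|s|)$ at infinity. We may therefore invert it along the contour $\Gamma=1+e^{\pm3\pi\mathrm i/4}[0,\infty)$.

Put $z_*=1/(1+\frac\varepsilon2)$. The identity $\varepsilon^2(s-s_*)=(z-z_*)(1-1/(zz_*))$ shows that $\hat A$ is bounded on $\Gamma$ by a polynomial in $|s|$ and $1/\varepsilon$. The part $|s|>1/\varepsilon$ of the inversion integral is thus exponentially small.

On the rest of $\Gamma$ we have $z=1-\varepsilon\sqrt s+\varepsilon^2s/2+O(\varepsilon^3|s|^{3/2})$. Hence, for some constant $C$,
$$\hat A(s,0)=\phi_{1/2}(s)+\frac\varepsilon4\,\frac{\sqrt s-1}{\sqrt s\,(\sqrt s-\frac12)^2}+O\big(\varepsilon^2(1+|s|)^C\big).$$
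The coefficient of $\varepsilon/4$ equals $(1-c\,\partial_c)\phi_c$ at $c=\frac12$. Its inverse transform is $(1-T/2)\mathfrak m(T)-\sqrt{T/\pi}$. ∎

## References

[1] G. Amir, I. Corwin, J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions. *Comm. Pure Appl. Math.* 64 (2011).

[2] L. Bertini, N. Cancrini. The stochastic heat equation: Feynman–Kac formula and intermittence. *J. Stat. Phys.* 78 (1995).

[3] L. Bertini, G. Giacomin. Stochastic Burgers and KPZ equations from particle systems. *Comm. Math. Phys.* 183 (1997).

[4] C.-E. Bréhier, A. Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. *J. Math. Pures Appl.* 119 (2018).

[5] C.-E. Bréhier, Z. Lei. Strong and weak rates of convergence in the Smoluchowski–Kramers approximation for stochastic partial differential equations. arXiv:2604.14752.

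[6] C. Chen, J. Hong, Z. Lei, X. Wang. Weak convergence orders for a fully discrete approximation of semilinear stochastic PDEs driven by multiplicative Gaussian and Poisson noise. arXiv:2611.13467.

[7] L. Chen, R. C. Dalang. Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions. *Ann. Probab.* 43 (2015).

[8] D. Conus, A. Jentzen, R. Kurniawan. Weak convergence rates of spectral Galerkin approximations for SPDEs with nonlinear diffusion coefficients. *Ann. Appl. Probab.* 29 (2019).

[9] I. Corwin, H. Shen, L.-C. Tsai. ASEP(q, j) converges to the KPZ equation. *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018).

[10] S. Cox, A. Jentzen, F. Lindner. Weak convergence rates for temporal numerical approximations of stochastic wave equations with multiplicative noise. arXiv:1901.05535.

[11] G. Da Prato, A. Jentzen, M. Röckner. A mild Itô formula for SPDEs. *Trans. Amer. Math. Soc.* 372 (2019).

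[12] A. Dembo, L.-C. Tsai. Weakly asymmetric non-simple exclusion process and the Kardar–Parisi–Zhang equation. *Comm. Math. Phys.* 341 (2016).

[13] J. Gärtner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. *Stochastic Process. Appl.* 27 (1988).

[14] B. Gess, V. Konarovskyi. A quantitative central limit theorem for the simple symmetric exclusion process. Preprint, 2024.

[15] P. Gonçalves, M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. *Arch. Ration. Mech. Anal.* 212 (2014).

[16] M. Gubinelli, N. Perkowski. Energy solutions of KPZ are unique. *J. Amer. Math. Soc.* 31 (2018).

[17] R. Huang, K. Matetski, H. Weber. Scaling limit of a weakly asymmetric simple exclusion process in the framework of regularity structures. Preprint, 2025.
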